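\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cpct}{Cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Kernels of trace operators via Wiener criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Radon measure on $\R^n$ with support $\Gamma$. We give a necessary and sufficient condition of Wiener type under which, for quasi continuous representatives of elements of $H^\alpha_p(\R^n)$, vanishing $\mu$-almost everywhere is the same as vanishing quasi everywhere on $\Gamma$. We also give a sufficient condition involving only the masses of balls. It allows the densities of $\mu$ to tend to zero, it contains the conditions of Hinz, Chandler-Wilde and Hewett, and it is optimal among conditions on the rearranged sequence of densities. Finally, for all $\alpha>0$, $1<p<\infty$ and traces of any order, we characterise the measures for which the kernel of the trace operator is the closure of $C_c^\infty(\R^n\setminus\Gamma)$. Consequences include pointwise criteria for the stability of closed sets and for the convergence of Galerkin schemes.
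\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Boundary conditions on a closed set $\Gamma\subset\R^n$ are imposed through a trace operator, and one needs to know which functions have trace zero. We study this question for the Bessel potential spaces $H^\alpha_p(\R^n)$, where $1<p<\infty$ and $\alpha>0$. Let $\widetilde H^\alpha_p(\R^n\setminus\Gamma)$ be the closure of $C_c^\infty(\R^n\setminus\Gamma)$ in $H^\alpha_p(\R^n)$, and let a tilde on a function denote a quasi continuous representative. For traces taken quasi everywhere the answer is Netrusov's theorem \cite{Netrusov93}, \cite[Corollary 10.1.2]{AH96}:
\begin{equation}\label{E:Netrusov}
\widetilde H^\alpha_p(\R^n\setminus\Gamma)=\big\{u\in H^\alpha_p(\R^n):\ (D^\beta u)^\sim=0\ \ (\alpha-|\beta|,p)\text{-q.e.\ on $\Gamma$ for all $|\beta|<\alpha$}\big\}.
\end{equation}

In applications $\Gamma$ is usually the support of a Radon measure $\mu$. The trace $[\Tr_{\Gamma,m}]_\mu u$ of order $m$ then consists of the $\mu$-equivalence classes of $(D^\beta u)^\sim$, $|\beta|\le m$, and one asks whether
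\begin{equation}\label{E:ker}
\ker[\Tr_{\Gamma,m}]_\mu=\widetilde H^\alpha_p(\R^n\setminus\Gamma).
\end{equation}
In view of \eqref{E:Netrusov}, the basic question is for which measures
\begin{equation}\label{E:wish}
\widetilde u=0\ \ \mu\text{-a.e.}\quad\Longleftrightarrow\quad \widetilde u=0\ \ (\alpha,p)\text{-q.e.\ on }\Gamma,\qquad u\in H^\alpha_p(\R^n).
\end{equation}
This can fail even if $\mu$ has a bounded Lebesgue density \cite[Example 5.1.2]{FOT2011}.

For $d$-sets, \eqref{E:ker} was studied by Wallin \cite{Wallin91} and by Caetano, Hewett and Moiola \cite{CHM21}. The most general sufficient conditions we know of are due to Hinz, Chandler-Wilde and Hewett \cite{HCH}; they are applied to scattering problems in \cite{CCHRS}. The main result \cite[Theorem 2.1]{HCH} proves \eqref{E:wish} under three hypotheses: a local upper bound for $\mu$ with a variable exponent $d(x)$, a logarithmic modulus of lower semicontinuity for $d$, and positivity of the upper $d(x)$-density of $\mu$ at quasi every $x\in\Gamma$.

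We improve this theorem in three ways. First, Theorem \ref{T:Wiener} characterises all Radon measures satisfying \eqref{E:wish}. The criterion is the divergence, quasi everywhere on $\Gamma$, of a Wiener integral formed with capacity modulo $\mu$-null sets. The theorem also identifies the kernel when \eqref{E:wish} fails.

Second, we determine how much density is needed. Suppose for simplicity that $\mu(B(y,r))\le Cr^d$ with $d>n-\alpha p>0$, and let $(\delta^*_k(x))$ be the nonincreasing rearrangement of the sequence
\[\delta_j(x)=\min\big\{1,\,2^{jd}\mu(B(x,2^{-j}))\big\}^{(n-\alpha p)/d}.\]
In \cite{HCH} this sequence must not tend to zero. We prove that \eqref{E:wish} holds as soon as
\begin{equation}\label{E:intro}
\sum_{k=1}^\infty\big(k\,\delta^*_k(x)\big)^{1/(p-1)}=\infty\qquad\text{for $(\alpha,p)$-q.e.\ }x\in\Gamma .
\end{equation}
For example, the lower bound $\mu(B(x,r))\ge c\,r^d|\log r|^{-dp/(n-\alpha p)}$ is enough. Theorem \ref{T:density} is a version of this result without any upper regularity assumption, and Corollary \ref{C:variable} covers variable exponents without any continuity assumption. Conversely, every nonincreasing sequence for which the series in \eqref{E:intro} converges is eventually a lower bound for $(\delta_k^*(x))$, at all $x\in\Gamma$, in some counterexample to \eqref{E:wish} (Theorem \ref{T:sharp}).

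Third, Theorem \ref{T:kernel} gives a necessary and sufficient condition for \eqref{E:ker} whenever the trace operator is defined. It includes the case, not treated in \cite{HCH}, in which $\Gamma$ is large enough to carry traces of derivatives of order greater than $m$.

The idea of combining fine continuity with isoperimetric inequalities for $\mu$ comes from \cite{HCH}. Theorem \ref{T:Wiener} is a short consequence of the theory of Hedberg and Wolff \cite{HedbergWolff} and of smooth truncation. It extends to all $\alpha$ and $p$ the description of quasi supports for Dirichlet forms by Fukushima and LeJan \cite{FukushimaLeJan}, see also \cite{Fuglede71}. For the Laplacian, capacity modulo Lebesgue null sets and Wiener criteria for measures go back at least to \cite{Stroock67} and \cite{DM87}. Condition \eqref{E:intro} needs a different argument, because inserting an isoperimetric inequality into the Wiener integral gives it only without the factor $k$. We gain this factor by a stopping time argument which treats all points simultaneously. Theorem \ref{T:kernel} uses polynomial capacities, an idea of Maz'ya \cite{Mazya85} which also underlies the polyharmonic Wiener test in \cite{MM18}.

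Sections \ref{S:results} and \ref{S:kernels} contain the results on \eqref{E:wish} and \eqref{E:ker}. Sections \ref{S:domains} and \ref{S:Galerkin} apply them to domains and to Galerkin schemes. Section \ref{S:iso} collects tools, and the theorems are proved in Sections \ref{S:proof}--\ref{S:poly}.

Throughout, $n\ge1$, $1<p<\infty$, $p'=p/(p-1)$, functions are real-valued and balls are open. The measure $\mu$ is a non-zero Radon measure and $\Gamma=\supp\mu$. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to constant factors.

\section{Notation and the main equivalence criteria}\label{S:results}

Let $G_\alpha$ be the Bessel kernel. The space $H^\alpha_p=H^\alpha_p(\R^n)$ consists of the functions $u=G_\alpha*f$, $f\in L^p$, with norm $\|f\|_p$, and
\[\cpct_{\alpha,p}(E):=\inf\big\{\|f\|_p^p:\ f\ge0,\ G_\alpha*f\ge1\text{ on }E\big\}.\]
Sets of capacity zero are called \emph{$(\alpha,p)$-polar}, and ``$(\alpha,p)$-q.e.'' means outside such a set. We call $\mu$ \emph{$(\alpha,p)$-diffuse} if it vanishes on $(\alpha,p)$-polar Borel sets. The prefix $(\alpha,p)$ is often omitted. Statement \eqref{E:wish} refers to all quasi continuous representatives of $u$.

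If $\alpha>n/p$, then only the empty set is polar, $\widetilde u$ is continuous and \eqref{E:wish} is trivial. In this section and in Sections \ref{S:iso}--\ref{S:sharp} we therefore assume that
\[s:=n-\alpha p\ge0 .\]
For $0<r\le\frac12$ and $j\ge1$ put
\[
\begin{array}{llll}
g(r):=r^s,& r_j:=2^{-j},& b:=2^s&\text{if }s>0,\\[2pt]
g(r):=(\log_2\frac1r)^{1-p},\quad& r_j:=2^{-2^j},\quad& b:=2^{p-1}\quad&\text{if }s=0.
\end{array}
\]
Then $g(r_j)=b^{-j}$, and $\cpct_{\alpha,p}(B(x,r))\approx g(r)$ by \cite[Section 5.1]{AH96}. The \emph{Wolff potential} and the \emph{energy} of a finite measure $\nu$ are
\[\cW_{\alpha,p}\nu(y):=\int_0^1\Big(\frac{\nu(B(y,r))}{r^s}\Big)^{p'-1}\frac{dr}{r},\qquad \cE(\nu):=\int\cW_{\alpha,p}\nu\,d\nu .\]

For open $O\subset\R^n$ define
\[\cpct^\mu_{\alpha,p}(O):=\inf\big\{\cpct_{\alpha,p}(O\setminus N):\ N\text{ Borel},\ \mu(N)=0\big\},\]
and let
\[\Gamma_{\alpha,p}:=\Big\{x\in\R^n:\ \int_0^1\Big(\frac{\cpct^\mu_{\alpha,p}(B(x,r))}{r^s}\Big)^{p'-1}\frac{dr}{r}=\infty\Big\}.\]
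This is a subset of $\Gamma$. For $\alpha>n/p$ we set $\Gamma_{\alpha,p}:=\Gamma$.

\begin{theorem}\label{T:Wiener}
Let $0<\alpha\le n/p$.
\begin{enumerate}
\item[(i)] Let $\mu$ be diffuse and $u\in H^\alpha_p$. Then $\widetilde u=0$ $\mu$-a.e.\ if and only if $\widetilde u=0$ q.e.\ on $\Gamma_{\alpha,p}$. Moreover, $\cpct^\mu_{\alpha,p}(O)=\cpct_{\alpha,p}(O\cap\Gamma_{\alpha,p})$ for all open sets $O$.
\item[(ii)] The equivalence \eqref{E:wish} holds if and only if $\mu$ is diffuse and $\cpct_{\alpha,p}(\Gamma\setminus\Gamma_{\alpha,p})=0$.
\end{enumerate}
\end{theorem}

The criterion can be checked by estimating energies. If $\nu\ll\mu$ is a probability measure with $\nu(O)=1$, then $\nu(O\setminus N)=1$ for all $\mu$-null sets $N$, and \eqref{E:energycap} below gives
\begin{equation}\label{E:lower}
\cpct^\mu_{\alpha,p}(O)\gtrsim\cE(\nu)^{1-p}.
\end{equation}

\begin{example}
Let $\mu=\sum_{i=1}^Nw_i\,\mu\circ S_i^{-1}$ be a self-similar probability measure, with contracting similarities $S_i$ and weights $w_i>0$. Arbitrary overlaps are allowed. If $\cE(\mu)<\infty$, then \eqref{E:wish} holds. Indeed, $\mu$ is diffuse by \eqref{E:energycap}. A small ball $B(x,r)$ with $x\in\Gamma$ contains $S(\Gamma)$ for some composition $S$ of the $S_i$ with ratio $\approx r$. The measure $\nu=\mu\circ S^{-1}$ satisfies $\nu\ll\mu$ and, by scaling, $\cE(\nu)\lesssim g(r)^{1-p'}$. Hence $\Gamma_{\alpha,p}=\Gamma$ by \eqref{E:lower}.
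\end{example}

We turn to conditions on the masses of balls. For a bounded nonnegative sequence $t=(t_j)_{j\ge1}$ let $t_k^*:=\sup\{\tau\ge0:\#\{j:t_j\ge\tau\}\ge k\}$ be its nonincreasing rearrangement, and put
\[\Lambda(t):=\sum_{k=1}^\infty(k\,t_k^*)^{p'-1}.\]
In particular, $\Lambda(t)=\infty$ if $t_j\not\to0$. For $\lambda>1$ and $x\in\Gamma$ define the sequence $\theta^\lambda(x)$ of \emph{relative densities} by
\begin{equation}\label{E:theta}
\theta_j^\lambda(x):=\inf_{y\in\R^n,\ 0<\varrho\le r_j}\ \frac{g(\varrho)}{g(r_j)}\Big(\frac{\mu(B(x,r_j))}{\mu(B(y,\varrho)\cap B(x,r_j))}\Big)^{1/\lambda}.
\end{equation}
These numbers lie in $[0,1]$ and are nonincreasing in $\lambda$. They measure how evenly $\mu$ is spread over $B(x,r_j)$, regardless of the total mass of this ball.

\begin{theorem}\label{T:density}
Let $0<\alpha\le n/p$ and let $\mu$ be diffuse. Suppose that for q.e.\ $x\in\Gamma$ there is some $\lambda=\lambda(x)>1$ with $\Lambda(\theta^\lambda(x))=\infty$. Then \eqref{E:wish} holds.
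\end{theorem}

By Lemma \ref{L:iso} below, $\mu$ is automatically diffuse if for every $x\in\Gamma$ one of the numbers $\theta^\lambda_j(x)$ is positive.

\begin{example}
Suppose that $\mu$ is doubling on $\Gamma$ at small scales and that, for some $d>s$,
\[\mu(B(y,\varrho))\le C(\varrho/r)^d\mu(B(y,r)),\qquad y\in\Gamma,\quad0<\varrho\le r\le1.\]
Such measures occur in Jonsson's trace theorem \cite{Jonsson94}. The quotient of measures in \eqref{E:theta} is then $\gtrsim(r_j/\varrho)^d$. If $\lambda s\le d$, this gives $\liminf_j\theta^\lambda_j(x)>0$ for all $x\in\Gamma$, so \eqref{E:wish} holds.
\end{example}

We now specialise to the two settings of \cite{HCH}. For a function $d$ on $\Gamma$ write $\underline d(x,r):=\inf_{\Gamma\cap B(x,r)}d$. Assume one of the following.
\begin{enumerate}
\item[(A)] $d:\Gamma\to[0,\infty)$ satisfies $\inf_\Gamma d>s$, and $h_{x,r}(\varrho):=\varrho^{\underline d(x,r)}$.
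\item[(B)] $s=0$, $\kappa:\Gamma\to[0,\infty)$ satisfies $\inf_\Gamma\kappa>p-1$, and $h_{x,r}(\varrho):=(\log_2\frac1\varrho)^{-\underline\kappa(x,r)}$.
\end{enumerate}
The upper regularity condition of \cite{HCH} reads
\begin{equation}\label{E:upper}
\limsup_{r\to0}\ \sup_{y\in\Gamma\cap B(x,r),\ 0<\varrho\le r}\frac{\mu(B(y,\varrho))}{h_{x,r}(\varrho)}<\infty,\qquad x\in\Gamma.
\end{equation}
Define the sequence $\delta(x)$ by
\[\delta_j(x):=\frac{g(\rho_j(x))}{g(r_j)},\qquad\text{where}\quad\rho_j(x):=\max\big\{0<\varrho\le r_j:\ h_{x,r_j}(\varrho)\le\mu(B(x,r_j))\big\}.\]
For $s>0$ and constant $d$ this is the sequence from the introduction.

\begin{corollary}\label{C:variable}
Assume (A) or (B), and \eqref{E:upper}. If $\Lambda(\delta(x))=\infty$ for q.e.\ $x\in\Gamma$, then \eqref{E:wish} holds.
\end{corollary}

\begin{proof}
Choose $\lambda>1$ with $\lambda s\le\inf d$, respectively $\lambda(p-1)\le\inf\kappa$. Fix $x\in\Gamma$, let $j$ be large, and write $B=B(x,r_j)$, $h=h_{x,r_j}$ and $\rho=\rho_j(x)$. Then $h/g^\lambda$ is nondecreasing on $(0,r_j]$. Moreover, there is $K=K(x)\ge1$ such that
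\[\mu(B(y,\varrho)\cap B)\le Kh(\varrho),\qquad y\in\R^n,\quad 0<\varrho\le r_j.\]
To see this, apply \eqref{E:upper} to $B$ if $2\varrho>r_j$, and otherwise to $B(y',2\varrho)$ with $y'\in\Gamma\cap B(y,\varrho)\cap B$, if there is such a point. Then use that the doubling constant of $h$ is bounded in terms of $d(x)$ or $\kappa(x)$.

It follows that $g(\varrho)^\lambda\mu(B)/\mu(B(y,\varrho)\cap B)$ is at least $g(\rho)^\lambda$ if $\varrho\ge\rho$, and at least $g(\varrho)^\lambda h(\rho)/(Kh(\varrho))\ge g(\rho)^\lambda/K$ if $\varrho<\rho$. Thus
\begin{equation}\label{E:thetadelta}
\theta_j^\lambda(x)\ge K^{-1/\lambda}\delta_j(x)>0\qquad\text{for large }j.
\end{equation}
In particular $\mu$ is diffuse. Finitely many terms do not affect the finiteness of $\Lambda$, see \eqref{E:count} below, so Theorem \ref{T:density} applies.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Corollary \ref{C:variable} contains \cite[Theorem 2.1]{HCH}. Besides (A) and \eqref{E:upper}, that theorem assumes that $(d(x)-\underline d(x,r))|\log r|$ stays bounded as $r\to0$, and that $\limsup_{r\to0}r^{-d(x)}\mu(B(x,r))>0$ q.e. At such a point $\mu(B(x,r_j))\ge c\,h_{x,r_j}(r_{j+1})$ for infinitely many $j$, so $\delta_j(x)\not\to0$. The logarithmic variant of that theorem in \cite{HCH} follows from case (B) in the same way.
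\item[(ii)] It suffices that $\delta_j(x)\ge c(x)j^{-p}$ with $c(x)>0$. For constant $d$ this follows if, for small $r$,
\[\mu(B(x,r))\ge c(x)\,r^d|\log r|^{-dp/s}\quad(s>0),\qquad \mu(B(x,r))\ge r^{C(x)(\log|\log r|)^{p'}}\quad(s=0).\]
\end{enumerate}
\end{remark}

No weaker lower bound on the rearranged densities is sufficient, whatever the dimension $d$.

\begin{theorem}\label{T:sharp}
Let $0<\alpha\le n/p$ and $s<d\le n$, and let $\vartheta=(\vartheta_k)$ be a nonincreasing nonnegative sequence with $\Lambda(\vartheta)<\infty$. Then there is a compactly supported measure $\mu$ such that
\begin{enumerate}
\item[(i)] $\mu(B(y,r))\le Cr^d$ for all $y\in\R^n$ and $r>0$;
\item[(ii)] with $d(\cdot)\equiv d$, every $x\in\Gamma$ satisfies $\delta^*_k(x)\ge\vartheta_k$ for all sufficiently large $k$;
\item[(iii)] the equivalence \eqref{E:wish} fails.
\end{enumerate}
The same is true with $\theta^\lambda$ in place of $\delta$, for any given $\lambda>1$ with $\lambda s\le d$.
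\end{theorem}

\section{Kernels of trace operators of any order}\label{S:kernels}

Now let $\alpha>0$ be arbitrary, let $0\le m<\alpha$ be an integer and let $\mu$ be $(\alpha-m,p)$-diffuse. Since $(\sigma,p)$-polar sets are $(\sigma',p)$-polar for $0<\sigma'\le\sigma$, this is exactly the condition under which $[\Tr_{\Gamma,m}]_\mu$ is well defined. Theorem \ref{T:Wiener}(i), applied to each derivative, describes its kernel.

\begin{corollary}\label{C:kernel}
The kernel of $[\Tr_{\Gamma,m}]_\mu$ consists of those $u\in H^\alpha_p$ for which $(D^\beta u)^\sim=0$ $(\alpha-|\beta|,p)$-q.e.\ on $\Gamma_{\alpha-|\beta|,p}$ for all $|\beta|\le m$.
\end{corollary}

This does not yet decide \eqref{E:ker}, because the vanishing of $u$ can force derivatives of $u$ to vanish on further sets. Polynomial capacities account for this effect. Let $\mathcal P_k$ be the set of homogeneous polynomials $P$ of degree $k$ for which $|P|:=\max_{|\beta|=k}|D^\beta P|$ equals $1$, and let $\mu_{x,r}(E):=\mu(x+rE)$. Define
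\[\gamma_{k,m}(x,r):=\inf_{P\in\mathcal P_k}\inf\big\{\|v\|_{H^\alpha_p}^p:\ (D^\beta v)^\sim=D^\beta P\ \ \mu_{x,r}\text{-a.e.\ on $B(0,1)$ for all $|\beta|\le m$}\big\}.\]

\begin{theorem}\label{T:kernel}
Let $\alpha>0$, let $0\le m<\alpha$ be an integer and let $\mu$ be $(\alpha-m,p)$-diffuse. Then \eqref{E:ker} holds if and only if, for each integer $0\le k<\alpha$,
\begin{equation}\label{E:polyWiener}
\sum_{j=1}^\infty\gamma_{k,m}(x,2^{-j})^{p'-1}=\infty\qquad\text{for $(\alpha-k,p)$-q.e.\ }x\in\Gamma .
\end{equation}
\end{theorem}

\begin{remark}
Suppose, as in \cite[Corollary 3.1]{HCH}, that $\alpha\le m+1$ or $\cpct_{\alpha-m-1,p}(\Gamma)=0$. Then the conditions with $|\beta|>m$ in \eqref{E:Netrusov} are void. So \eqref{E:ker} holds if \eqref{E:wish} holds for each of the orders $\alpha,\alpha-1,\dots,\alpha-m$, and this can be checked by Theorem \ref{T:density} or Corollary \ref{C:variable}. If in addition $m=0$, then \eqref{E:ker} is equivalent to $\cpct_{\alpha,p}(\Gamma\setminus\Gamma_{\alpha,p})=0$.
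\end{remark}

\section{Applications to domains and stability}\label{S:domains}

Let $\Omega\subset\R^n$ be open and non-empty, and let $\mu=\mathcal L^n|_\Omega$ be Lebesgue measure on $\Omega$. Then $\Gamma=\overline\Omega$, and \eqref{E:wish} says that $u=0$ a.e.\ on $\Omega$ if and only if $\widetilde u=0$ q.e.\ on $\overline\Omega$. In \cite[Theorem 4.1]{HCH} this is proved when $\mathcal L^n(\partial\Omega)=0$ and $\Omega$ has positive upper density at q.e.\ boundary point. The first statement below is close to classical results, cf.\ \cite[Section 11.4]{AH96}; thinness is recalled in Section \ref{S:iso}.

\begin{corollary}
Let $0<\alpha\le n/p$ and $\mu=\mathcal L^n|_\Omega$. Then \eqref{E:wish} holds if and only if the points of $\partial\Omega$ at which $\Omega$ is thin form a polar set. This is the case if $\Lambda(\delta(x))=\infty$ q.e.\ on $\partial\Omega$, where $d\equiv n$. In particular, it is the case if $\alpha p<n$ and
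\[\liminf_{r\to0}\ r^{-n}|\log r|^{np/(n-\alpha p)}\,\mathcal L^n(\Omega\cap B(x,r))>0\qquad\text{for q.e.\ }x\in\partial\Omega.\]
\end{corollary}

\begin{proof}
Applying \eqref{E:lower} to normalised Lebesgue measure on balls gives $\Omega\subset\Gamma_{\alpha,p}$. Hence $\cpct^\mu_{\alpha,p}(O)\ge\cpct_{\alpha,p}(O\cap\Omega)$ by Theorem \ref{T:Wiener}(i), and the choice $N=\R^n\setminus\Omega$ shows that equality holds. Now use Theorem \ref{T:Wiener}(ii) and Corollary \ref{C:variable}.
\end{proof}

A closed set $K\ne\R^n$ is \emph{$(\alpha,p)$-stable} if every $u\in H^\alpha_p$ supported in $K$ is a limit of test functions supported in the interior of $K$. Stability is dual to approximation in the mean by solutions of elliptic equations. For that problem and for criteria of Vitushkin type, which compare the capacities of two sets, see \cite{Hedberg78,Bagby84} and the account in \cite[Chapter 11]{AH96}, which includes work of Netrusov. A recent sufficient condition is in \cite{GLM24}. We obtain a pointwise criterion.

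\begin{corollary}
Let $\alpha>0$ and $\mu=\mathcal L^n|_{\R^n\setminus K}$. Then $K$ is $(\alpha,p)$-stable if and only if, for each integer $0\le k<\alpha$, the series $\sum_j\gamma_{k,0}(x,2^{-j})^{p'-1}$ diverges at $(\alpha-k,p)$-q.e.\ $x\in\partial K$.
\end{corollary}

\begin{proof}
Here $\R^n\setminus\Gamma$ is the interior of $K$, so stability is \eqref{E:ker} with $m=0$. For $x\notin K$ and small $r$ we have $\gamma_{k,0}(x,r)\ge\inf_{P\in\mathcal P_k}\|P\|^p_{L^p(B(0,1))}>0$. Hence \eqref{E:polyWiener} is a condition on $\partial K$ only.
\end{proof}

\section{A convergence criterion for Galerkin schemes}\label{S:Galerkin}

Let $p=2$ and $\alpha>0$, let $\Gamma$ be compact, and suppose that $[\Tr_{\Gamma,0}]_\mu:H^\alpha_2\to L^2(\Gamma,\mu)$ is well defined and bounded. Let $(V_l)$ be finite dimensional subspaces which are asymptotically dense in $L^2(\Gamma,\mu)$, that is, $\dist(f,V_l)\to0$ for every $f$. The Galerkin schemes of \cite[Section 5]{HCH} and \cite{CCHRS} use the trial spaces $\{f\mu:f\in V_l\}$. They converge for all data precisely when these spaces are asymptotically dense in $H^{-\alpha}_\Gamma:=\{\phi\in H^{-\alpha}_2:\supp\phi\subset\Gamma\}$.

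\begin{corollary}
The spaces $\{f\mu:f\in V_l\}$ are asymptotically dense in $H^{-\alpha}_\Gamma$ if and only if \eqref{E:polyWiener} holds with $m=0$ for each integer $0\le k<\alpha$.
\end{corollary}

\begin{proof}
The map $f\mapsto f\mu$ is the adjoint of the trace operator, so the closure of its range is the annihilator of $\ker[\Tr_{\Gamma,0}]_\mu$. The space $H^{-\alpha}_\Gamma$ is the annihilator of $\widetilde H^\alpha_2(\R^n\setminus\Gamma)$. Apply Theorem \ref{T:kernel}.
\end{proof}

\section{Energies and isoperimetric inequalities}\label{S:iso}

A set $E$ is \emph{thin} at $x$ if $\int_0^1(r^{-s}\cpct_{\alpha,p}(E\cap B(x,r)))^{p'-1}\frac{dr}r<\infty$. A function $v$ is \emph{finely continuous} at $x$ if $\{|v-v(x)|\ge\varepsilon\}$ is thin at $x$ for every $\varepsilon>0$. We use the following results; the numbers refer to \cite{AH96}.

\begin{enumerate}
\item[(P1)] For $f\in L^p$ the function $G_\alpha*f$ is quasi continuous, and quasi continuous representatives are unique up to polar sets. Hence $\cpct_{\alpha,p}(E)\le\|u\|^p_{H^\alpha_p}$ if $|\widetilde u|\ge1$ q.e.\ on $E$. Quasi every $x$ is a Lebesgue point of $u$ with value $\widetilde u(x)$. If $u_i\to u$ in $H^\alpha_p$, then a subsequence of $(\widetilde u_i)$ converges to $\widetilde u$ q.e. (Propositions 2.3.8 and 6.1.2, Theorems 6.1.4 and 6.2.1.)
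\item[(P2)] A quasi continuous function is finely continuous q.e. The points of a set $E$ at which $E$ is thin form a polar set (the Kellogg property). (Theorem 6.4.5 and Corollary 6.3.17.)
\item[(P3)] For finite measures $\nu$ we have Wolff's inequality $\|G_\alpha*\nu\|_{p'}^{p'}\approx\cE(\nu)$, and $\cW_{\alpha,p}\nu<\infty$ q.e. Every non-polar Borel set carries a probability measure of finite energy. (Theorem 4.5.2, Proposition 6.3.12 and Section 2.5.)
\item[(P4)] If $T$ is smooth, $T=0$ on $(-\infty,\frac12]$ and $T=1$ on $[1,\infty)$, then $T\circ(G_\alpha*f)\in H^\alpha_p$ for all nonnegative $f\in L^p$. (Theorem 3.3.3.)
\end{enumerate}
By H\"older's inequality and (P3), every Borel set $E$ satisfies
\begin{equation}\label{E:energycap}
\nu(E)^p\lesssim\cpct_{\alpha,p}(E)\,\cE(\nu)^{p-1}\qquad\text{if }\cE(\nu)<\infty.
\end{equation}

Both for $s>0$ and for $s=0$ we have $\int_{r_{j+1}}^{r_j}r^{-s(p'-1)}\frac{dr}r\approx b^{j(p'-1)}$. Therefore
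\begin{equation}\label{E:Wdisc}
\nu(\R^n)^{p'-1}+\cW_{\alpha,p}\nu(y)\approx\nu(\R^n)^{p'-1}+\sum_{j\ge1}\big(b^j\nu(B(y,r_j))\big)^{p'-1}.
\end{equation}
With $\Sigma_\nu(r):=\int\nu(B(y,r))^{p'-1}d\nu(y)$ it follows that
\begin{equation}\label{E:Edisc}
\cE(\nu)<\infty\quad\Longleftrightarrow\quad\sum_{j\ge1}b^{j(p'-1)}\Sigma_\nu(r_j)<\infty .
\end{equation}
As $\Sigma_\nu$ is nondecreasing, $j$ may be restricted here to the multiples of any fixed integer. Also, $\Sigma_\nu(r)\approx\sum_Q\nu(Q)^{p'}$ for any grid of half-open cubes of side $\approx r$. Indeed, a ball of radius $r$ meets boundedly many cubes, and each cube splits into boundedly many pieces of diameter less than $r$.

The next lemma is a variant of the isoperimetric inequalities in \cite[Section 8.5]{Mazya85} and \cite[Section 6]{HCH}.

\begin{lemma}\label{L:iso}
Let $\lambda>1$, $x\in\Gamma$ and $B=B(x,r_j)$. For every Borel set $E$,
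\[\big(b^{-j}\theta^\lambda_j(x)\big)^\lambda\,\frac{\mu(E\cap B)}{\mu(B)}\le C\cpct_{\alpha,p}(E)^\lambda,\]
where $C$ depends only on $n,\alpha,p$ and $\lambda$.
\end{lemma}

\begin{proof}
Put $A=b^{-j}\theta_j^\lambda(x)\le b^{-j}$, $\nu=\mu|_{E\cap B}/\mu(B)$ and $M=\nu(\R^n)\le1$. We may assume $A,M>0$. For all $y$ and $i$ we have
\[b^i\nu(B(y,r_i))\le b^i\min\{M,(b^{-i}/A)^\lambda\};\]
for $i\ge j$ this follows from \eqref{E:theta}, and for $i<j$ it is trivial. The right-hand side increases geometrically while $b^{-i}\ge AM^{1/\lambda}$, then decreases geometrically, and never exceeds $M^{1-1/\lambda}/A$. By \eqref{E:Wdisc}, $\cE(\nu)\lesssim M(M^{1-1/\lambda}/A)^{p'-1}$. Now \eqref{E:energycap} gives $M^p\lesssim\cpct_{\alpha,p}(E)M^{p-1/\lambda}/A$, which is the claim.
\end{proof}

We also need two facts about sequences, valid for any base $b>1$. Let $t$ be bounded and nonnegative, and $N_i=\#\{j:t_j>b^{-i}\}$. Then $t_k^*>b^{-i}$ if and only if $k\le N_i$, so $(t_k^*)^{p'-1}\approx\sum_{i\ge1:\,N_i\ge k}b^{-i(p'-1)}$. Summing over $k$ gives
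\begin{equation}\label{E:count}
\Lambda(t)<\infty\quad\Longleftrightarrow\quad\sum_{i\ge1}b^{-i(p'-1)}N_i^{p'}<\infty .
\end{equation}
So finiteness of $\Lambda$ is preserved by changing finitely many terms and by taking the maximum of finitely many sequences. Secondly, Young's convolution inequality applied to $(b^{-i/p}n_i)$ gives Hardy's inequality
\begin{equation}\label{E:Hardy}
\sum_{i\ge1}b^{-i(p'-1)}\Big(\sum_{l\le i}n_l\Big)^{p'}\lesssim\sum_{i\ge1}b^{-i(p'-1)}n_i^{p'},\qquad n_i\ge0 .
\end{equation}

\section{Thin sets, quasi supports and stopping times}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:Wiener}]
(i) Let $\mathcal K=\{u\in H^\alpha_p:\widetilde u=0\ \mu\text{-a.e.}\}$. Choose a dense sequence $(u_i)$ in $\mathcal K$ and Borel representatives $\widetilde u_i$, and put $Z=\bigcap_i\{\widetilde u_i=0\}$. Then $\mu(\R^n\setminus Z)=0$. By (P1), and since $\mu$ is diffuse, $u\in\mathcal K$ if and only if $\widetilde u=0$ q.e.\ on $Z$. We claim that
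\begin{equation}\label{E:capZ}
\cpct^\mu_{\alpha,p}(O)=\cpct_{\alpha,p}(O\cap Z)\qquad\text{for all open }O.
\end{equation}
The choice $N=\R^n\setminus Z$ gives ``$\le$''. Conversely, let $\mu(N)=0$ and let $0\le f\in L^p$ satisfy $G_\alpha*f\ge1$ on $O\setminus N$. Take $T$ as in (P4) with $T<1$ on $(-\infty,1)$. For $\eta\in C_c^\infty(O)$ the function $\eta\,(1-T\circ(G_\alpha*f))$ is quasi continuous, belongs to $H^\alpha_p$ and vanishes outside $N$. It therefore vanishes q.e.\ on $Z$. Using countably many $\eta$ we get $G_\alpha*f\ge1$ q.e.\ on $O\cap Z$. Hence $\cpct_{\alpha,p}(O\cap Z)\le\|f\|_p^p$, and \eqref{E:capZ} follows.

By \eqref{E:capZ}, $\Gamma_{\alpha,p}$ is the set of points at which $Z$ is not thin. The Kellogg property shows that $Z\setminus\Gamma_{\alpha,p}$ is polar. If $x\notin Z$ and all $\widetilde u_i$ are finely continuous at $x$, then $Z$ is thin at $x$. So $\Gamma_{\alpha,p}\setminus Z$ is polar too, by (P2). This proves (i).

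(ii) Sufficiency follows from (i). Suppose \eqref{E:wish} holds. The indicator function of a polar Borel set is a quasi continuous representative of $0$, so $\mu$ is diffuse. Each $\widetilde u_i$ vanishes q.e.\ on $\Gamma$. Hence $\Gamma\setminus Z$ is polar, and so is $\Gamma\setminus\Gamma_{\alpha,p}$.
\end{proof}

The following lemma is the source of the factor $k$ in the definition of $\Lambda$.

\begin{lemma}\label{L:count}
Let $\lambda>1$, and let $z_l\in\R^n$ and $a_l>0$ be countably many points and weights with $\sum_la_l<\infty$. Put
\[A(E):=\Big(\sum_{l:\,z_l\in E}a_l^\lambda\Big)^{1/\lambda},\qquad t_j(x):=\min\big\{1,\,b^jA(B(x,2r_j))\big\}.\]
Then $\Lambda(t(x))<\infty$ for q.e.\ $x\in\R^n$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to cubes.} Consider the $2^n$ dyadic systems
\[\{2^{-k}([0,1)^n+z+(-1)^ke):\ k\in\mathbb Z,\ z\in\mathbb Z^n\},\qquad e\in\{0,\tfrac13\}^n.\]
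By the one-third trick, each ball $B(x,2r_j)$ lies in a cube of side $16r_j$ from one of them. Fix one system, and use only its cubes of side $16r_j$, $j\ge1$. For such a cube put $g_Q=b^{-j}$, and let $Q_j(x)$ be the one containing $x$. It suffices to show that $\Lambda$ is finite q.e.\ for the sequence $\min\{1,b^jA(Q_j(x))\}$.

Say that $Q$ has \emph{class} $i\ge1$ if $b^{-i}<\min\{1,A(Q)/g_Q\}\le b^{1-i}$. Cubes with $A(Q)=0$ have no class. Let $n_i(Q)$ be the number of cubes $Q'\supseteq Q$ of class $i$, and define
\[\Psi(Q):=\sum_{i\ge1}b^{-i(p'-1)}n_i(Q)^{p'},\qquad\Psi(x):=\lim_{j\to\infty}\Psi(Q_j(x)).\]
By \eqref{E:count} and \eqref{E:Hardy} it is enough to show that the Borel set $\{x:\Psi(x)=\infty\}$ is polar.

\emph{Step 2: stopping.} Fix $M\ge1$. Let $\widehat Q$ be the cube of the preceding generation containing $Q$, with $\Psi(\widehat Q):=0$ in the first generation. Put $\omega_Q:=\Psi(Q)-\Psi(\widehat Q)$ if $\Psi(\widehat Q)<M$, and $\omega_Q:=0$ otherwise. Then
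\begin{equation}\label{E:stop}
\sum_{Q\ni x}\omega_Q\ge M\qquad\text{if }\Psi(x)=\infty .
\end{equation}
Suppose that $\omega_Q\ne0$. Then $Q$ has some class $i$, and $\Psi(Q)\le2^{p'}\Psi(\widehat Q)+1\lesssim M$. Furthermore $\omega_Q\le p'b^{-i(p'-1)}n_i(Q)^{p'-1}$. Since $p(p'-1)=p'$ and $b^{-i}g_Q\le\min\{g_Q,A(Q)\}$, we obtain
\begin{equation}\label{E:omega}
g_Q\,\omega_Q^p\lesssim\min\{g_Q,A(Q)\}\ b^{-i(p'-1)}n_i(Q)^{p'} .
\end{equation}

\emph{Step 3: summation.} Let $\tau>0$, and let $\mathcal C$ be a finite family of nested cubes with $\omega_Q\neq0$ and $\tau\le A(Q)<b\tau$. For each $i$, the sum of $\min\{g_Q,A(Q)\}$ over the cubes of class $i$ in $\mathcal C$ is $\lesssim\tau$. Indeed, for $i\ge2$ these cubes satisfy $b^{i-1}\tau\le g_Q<b^{i+1}\tau$, so there are at most two. For $i=1$ they satisfy $g_Q<b^2\tau$, and we sum a geometric series. If $Q'$ is the smallest cube in $\mathcal C$, then \eqref{E:omega} yields
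\[\sum_{Q\in\mathcal C}g_Q\,\omega_Q^p\lesssim\tau\,\Psi(Q')\lesssim\tau M .\]
The bound $\tau M$ extends to infinite nested families. The cubes containing $z_l$ are nested and satisfy $A(Q)\ge a_l$. Taking $\tau=b^ka_l$, $k\ge0$, we get
\begin{equation}\label{E:total}
\sum_Qg_Q\,\omega_Q^p=\sum_la_l^\lambda\sum_{Q\ni z_l}\frac{g_Q\,\omega_Q^p}{A(Q)^\lambda}\lesssim M\sum_la_l^\lambda\sum_{k\ge0}(b^ka_l)^{1-\lambda}\lesssim M\sum_la_l .
\end{equation}

\emph{Step 4: conclusion.} If $\{\Psi=\infty\}$ is not polar, it carries a probability measure $\nu$ of finite energy. By \eqref{E:stop}, H\"older's inequality, \eqref{E:Edisc} and \eqref{E:total},
\[M\le\sum_Q\nu(Q)\,\omega_Q\le\Big(\sum_Q\nu(Q)^{p'}g_Q^{1-p'}\Big)^{1/p'}\Big(\sum_Qg_Q\,\omega_Q^p\Big)^{1/p}\le CM^{1/p},\]
with $C$ independent of $M$. This is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:density}]
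One implication in \eqref{E:wish} holds because $\mu$ is diffuse. For the other, let $\widetilde u=0$ $\mu$-a.e. By monotonicity in $\lambda$, countably many values of $\lambda$ suffice. So we fix $\lambda>1$ and show that
\[X:=\{x\in\Gamma:\ \widetilde u(x)\ne0,\ \Lambda(\theta^\lambda(x))=\infty\}\]
is polar.

Let $\varepsilon>0$. Choose an open set $O$ such that the restriction of $\widetilde u$ to $\R^n\setminus O$ is continuous, and $f\ge0$ with $G_\alpha*f\ge1$ on $O$ and $\|f\|_p^p<\varepsilon$. With a constant $c_0\in(0,\frac12]$ fixed below, let $U=\{G_\alpha*f>c_0\}$. This is an open set containing $O$, and both its capacity and its Lebesgue measure are at most $c_0^{-p}\varepsilon$. Decompose $U$ into Whitney cubes $W$ \cite[Chapter VI]{Stein70}. Thus $\diam W\le\dist(W,\R^n\setminus U)\le4\diam W$, and the dilated cubes $W^*=\frac98W$ have bounded overlap. For small $\varepsilon$ all of them satisfy $\diam W\le1$.

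Let $y\in W$, and choose $y'\notin U$ with $|y-y'|\le5\diam W$. For $z\notin W^*$ we have $|y'-z|\lesssim|y-z|$ and $|y'-z|\le|y-z|+5$. Recall that $G_\alpha(z)\approx|z|^{\alpha-n}$ for $|z|\le1$ and $G_\alpha(z)\approx|z|^{(\alpha-n-1)/2}e^{-|z|}$ for $|z|\ge1$. Hence $G_\alpha(y-z)\le C_0G_\alpha(y'-z)$ with $C_0=C_0(n,\alpha)\ge1$. Take $c_0=1/(2C_0)$. Then $G_\alpha*(f\mathbf 1_{\R^n\setminus W^*})\le\frac12$ on $W$, so $G_\alpha*(f\mathbf 1_{W^*})\ge\frac12$ on $O\cap W$. It follows that the numbers $a_W:=\cpct_{\alpha,p}(O\cap W)$ satisfy
\[\sum_Wa_W\le2^p\sum_W\int_{W^*}f^p<\infty .\]
Let $t(x)$ be the sequence of Lemma \ref{L:count} for the non-zero weights $a_W$, placed at the centres of the cubes $W$.

Let $x\in\Gamma\setminus U$ with $\widetilde u(x)\ne0$, and let $B=B(x,r_j)$. For large $j$ the function $\widetilde u$ has no zero in $B\setminus O$, so $\mu(B)=\mu(O\cap B)$. Apply Lemma \ref{L:iso} to $E=O\cap W$ and sum over the cubes $W$ meeting $B$. This gives
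\[\big(b^{-j}\theta_j^\lambda(x)\big)^\lambda\lesssim\sum_{W\cap B\ne\emptyset}a_W^\lambda .\]
Since $x\notin U$, each of these cubes has diameter less than $r_j$, so its centre lies in $B(x,2r_j)$. Thus $\theta^\lambda_j(x)\lesssim t_j(x)$ for large $j$. By Lemma \ref{L:count} the set $X\setminus U$ is polar. Therefore $\cpct_{\alpha,p}(X)\le c_0^{-p}\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\section{Optimality of the density condition}\label{S:sharp}

We build a compact set $F$ of positive capacity, together with small cubes which accumulate at $F$ and have summable capacities. The measure will be carried by these cubes.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
\emph{Step 1: parameters.} For a positive integer $w$ put $\ell_j=r_{wj}$ and $q=b^w$. Since $d>s$, we can fix $w$ so large that $\ell_j/\ell_{j+1}>\sqrt n$ for all $j\ge1$ and some integer $D$ satisfies
\begin{equation}\label{E:D}
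q<D\le(\ell_j/\ell_{j+1})^d,\qquad j\ge1 .
\end{equation}
A cube of \emph{level} $j$ is a closed dyadic cube $Q$ of side $\ell(Q)=\ell_j$, and we write $g_Q=g(\ell_j)=q^{-j}$. Its subcubes of level $j+1$ are its \emph{children}. As $d\le n$, there are at least $D\ge2$ of them.

For $i\ge1$ let $n_i=i^2+2\,\#\{k:\vartheta_k>q^{-i-2}\}$. By \eqref{E:count}, $\sum_iq^{-i(p'-1)}n_i^{p'}<\infty$. We can therefore split the positive integers into consecutive finite intervals $I_1,I_2,\dots$ such that
\begin{equation}\label{E:blocks}
\sum_{m\ge1}2^{m(p'-1)}E_m<\infty,\qquad\text{where}\quad E_m:=\sum_{i\in I_m}q^{-i(p'-1)}n_i^{p'} .
\end{equation}
Put $N_m=\sum_{i\in I_m}n_i$, $L_m=\max I_m$ and $\tau_m=2^mN_mq^{-L_m}$.

\emph{Step 2: a tree of cubes.} We construct a tree of cubes $Q$ with masses $\pi(Q)$, and call $\pi(Q)/g_Q$ the \emph{ratio} of $Q$. The construction runs in stages. The first $N_1$ stages have type $1$, the next $N_2$ have type $2$, and so on. Initially there is one active cube, of level $2$ and mass $1$. A stage of type $m$ treats each active cube as follows.
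\begin{enumerate}
\item[(a)] While the ratio is less than $\tau_m$, pass the whole mass to one child; this multiplies the ratio by $q$. While it exceeds $D\tau_m$, divide the mass equally among $D$ children; this multiplies it by $q/D$. After finitely many generations we reach cubes with ratio in $[\tau_m,D\tau_m]$. We call them the \emph{roots} of the stage.
\item[(b)] In each root $R$ choose cubes $R=R_{L_m}\supset\dots\supset R_1\supset R_0$ of consecutive levels. For $i\in I_m$ choose a child $R_i'\ne R_{i-1}$ of $R_i$. Set
\[\pi(R_i')=\frac{n_i}{N_m}\pi(R),\qquad\pi(R_i)=\sum_{l\in I_m,\ l\le i}\pi(R_l').\]
The cubes $R_i'$ are active in the next stage. The cube $R_0$ is a \emph{leaf}; it has no descendants in the tree.
\end{enumerate}
The roots of one stage have total mass $1$. In a stage of type $m$ we have $g_{R_0}=q^{-L_m}g_R\approx2^{-m}\pi(R)/N_m$. Consequently
\begin{equation}\label{E:leaves}
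\sum_{\text{leaves}}\cpct_{\alpha,p}(R_0)\lesssim\sum_{\text{leaves}}g_{R_0}\lesssim\sum_m2^{-m}<\infty .
\end{equation}

\emph{Step 3: finite energy.} Let $e(Q)=\pi(Q)^{p'}g_Q^{1-p'}$. Since $g_{R_i}=q^ig_{R_0}$, Hardy's inequality \eqref{E:Hardy} gives, for a root $R$ in a stage of type $m$,
\[\sum_{i=1}^{L_m}e(R_i)\lesssim\frac{\pi(R)}{N_m}\,2^{m(p'-1)}E_m .\]
By \eqref{E:blocks} the sum of these quantities over all roots is finite. Next, $e(R_i')\le q^{p'-1}e(R_i)$. Finally, in (a) the totals of $e$ over successive generations form a geometric progression with quotient $q^{p'-1}$ or $(q/D)^{p'-1}$. Its sum is bounded by a constant times the sum of its first and last terms. Apart from the initial cube, these terms belong to cubes $R_i'$ and to roots, which have been counted. Hence $\sum_Qe(Q)<\infty$.

The masses define a probability measure $\mathbb P$ on the compact space of infinite branches of the tree. Each branch shrinks to a point, which depends continuously on the branch. Let $\nu$ be the image of $\mathbb P$ in $\R^n$. Then $\Sigma_\nu(\ell_j)\lesssim\sum\pi(Q)^{p'}$, the sum being over the cubes of level $j$ in the tree. So $\cE(\nu)<\infty$ by \eqref{E:Edisc}.

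\emph{Step 4: the set $F$ and the measure $\mu$.} At each stage a branch passes through exactly one cube $R_i'$; call $i$ its \emph{exit index}. Under $\mathbb P$ the exit indices of the stages are independent, and a stage of type $m$ has exit index $i\in I_m$ with probability $n_i/N_m$. The number of stages with exit index $i$ is thus binomial with mean $n_i$. By Chebyshev's inequality it is less than $n_i/2$ with probability at most $4/n_i\le4/i^2$. By the Borel--Cantelli lemma and inner regularity there is a compact set $\mathcal B$ of branches with $\mathbb P(\mathcal B)>0$, along each of which every large $i$ occurs at least $n_i/2$ times as an exit index. The image $F$ of $\mathcal B$ in $\R^n$ is compact and $\nu(F)>0$. By \eqref{E:energycap}, $\cpct_{\alpha,p}(F)>0$.

Keep only those leaves $R_0$ whose root lies on a branch in $\mathcal B$. Using \eqref{E:leaves}, discard also the leaves of finitely many stages, so that the union $Y$ of the remaining leaves satisfies $\cpct_{\alpha,p}(Y)<\cpct_{\alpha,p}(F)$. Fix an Ahlfors $d$-regular probability measure with support in $[0,1]^n$, such as a Cantor measure or Lebesgue measure. On each remaining leaf put a rescaled copy $\mu_{R_0}$ of it with total mass $\ell(R_0)^d$, and let $\mu=\sum\mu_{R_0}$. Each stage has finitely many leaves and the diameters of the roots tend to zero. Hence
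\[\Gamma=F\cup\bigcup\supp\mu_{R_0}.\]

\emph{Step 5: verification.} Every cube has at most $D$ children in the tree. By \eqref{E:D} and induction, the leaves contained in a cube $Q$ of the tree satisfy $\sum\ell(R_0)^d\le\ell(Q)^d$. A ball of radius $r\in[\ell_{j+1},\ell_j)$ meets at most $3^n$ cubes of level $j$. It therefore meets at most $3^nD$ cubes of level $j+1$ in the tree, whose leaves contribute at most $3^nDr^d$ to its measure. Since leaves do not overlap, it also meets at most $3^n$ leaves of level at most $j$, and each of these contributes $\lesssim r^d$. For $r\ge\ell_1$ use $\mu(\R^n)\le\ell_2^d$. This proves (i), with $C$ independent of $\vartheta$.

If $x\in\supp\mu_{R_0}$, then $\liminf_j\delta_j(x)>0$, and (ii) holds because $\vartheta_k\to0$. Now let $x\in F$, and fix a branch in $\mathcal B$ shrinking to $x$. Consider a stage which was not discarded, with exit index $i$. Then $x\in R_i$. If $R_i$ has level $j$, then $B(x,\ell_{j-1})$ contains the leaf $R_0$ of level $j+i$. So $\mu(B(x,\ell_{j-1}))\ge\ell_{j+i}^d$, and
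\[\delta_{w(j-1)}(x)\ge g(\ell_{j+i})/g(\ell_{j-1})=q^{-i-1}.\]
Different stages give different $j$. For large $i$, at least $n_i/2$ terms of $\delta(x)$ are therefore $\ge q^{-i-1}$. Given a large $k$ with $\vartheta_k>0$, choose $i$ with $q^{-i-2}<\vartheta_k\le q^{-i-1}$. Then $i$ is large and $k\le n_i/2$, so $\delta_k^*(x)\ge q^{-i-1}\ge\vartheta_k$. This proves (ii).

Since $\mu$ is carried by $Y$, we have $\cpct^\mu_{\alpha,p}(\R^n)\le\cpct_{\alpha,p}(Y)<\cpct_{\alpha,p}(\Gamma)$. By Theorem \ref{T:Wiener} this proves (iii).

Finally, by (i) the estimate \eqref{E:thetadelta} holds with $K$ independent of $\vartheta$ and $x$. The indices found in the proof of (ii) tend to infinity with $i$. The statement for $\theta^\lambda$ thus follows by applying the construction to $K^{1/\lambda}\vartheta$.
\end{proof}

\section{Polynomial approximation at quasi every point}\label{S:poly}

In this section $\alpha>0$ is arbitrary. The next lemma is a higher-order form of the Wiener-type Lebesgue point property, which goes back to \cite{Meyers75}. Fix $\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$.

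\begin{lemma}\label{L:Taylor}
Let $u\in H^\alpha_p$ and let $0\le k<\alpha$ be an integer. For $(\alpha-k,p)$-q.e.\ $x$ the following holds. If $(D^\beta u)^\sim(x)=0$ for all $|\beta|<k$, then there are homogeneous polynomials $P_j$ of degree $k$, possibly zero, such that $D^\beta P_j\to(D^\beta u)^\sim(x)$ for $|\beta|=k$ and
\[\sum_{j\ge1}\big\|\eta\,\big(P_j-2^{jk}u(x+2^{-j}\,\cdot)\big)\big\|_{H^\alpha_p}^{p'}<\infty .\]
\end{lemma}

\begin{proof}
Write $u=G_\alpha*f$ and $s_k=n-(\alpha-k)p$. Put $\varepsilon_0=\|f\|_p$ and $\varepsilon_i=2^{is_k/p}\|f\|_{L^p(B(x,2^{-i}))}$ for $i\ge1$. If $s_k<0$, then $(\varepsilon_i)\in\ell^{p'}$ for every $x$. If $s_k\ge0$, this holds wherever $\cW_{\alpha-k,p}(|f|^p\mathcal L^n)(x)<\infty$, hence $(\alpha-k,p)$-q.e.\ by (P3). By (P1), or by continuity, we may also assume that $x$ is a Lebesgue point of $D^\beta u$ with value $(D^\beta u)^\sim(x)$ for all $|\beta|\le k$. Put
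\[f_j(y)=f(x+2^{-j}y),\qquad e_j=2^{-j(\alpha-k)}\big\|(1+|\cdot|)^{-n-1}f_j\big\|_p .\]
Splitting into dyadic annuli and using $s_k/p<n$, we get $e_j\lesssim\sum_{i=0}^j2^{i-j}\varepsilon_i$. Thus $(e_j)\in\ell^{p'}$.

Let $\chi\in C_c^\infty(\R^n)$ be even and equal to $1$ near the origin. Define the Fourier multipliers $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$ for $j\ge0$. By the Lebesgue point property, $D^\beta S_ju(x)\to(D^\beta u)^\sim(x)$ for $|\beta|\le k$. With $T_jv(y):=2^{jk}v(x+2^{-j}y)$ we have
\begin{align*}
T_j(u-S_ju)&=2^{-j(\alpha-k)}a_j(D)f_j,& a_j(\xi)&=(1-\chi(\xi))(4^{-j}+|\xi|^2)^{-\alpha/2},\\
T_j\Delta_ju&=2^{-j(\alpha-k)}a'_j(D)f_j,& a'_j(\xi)&=(\chi(\xi/2)-\chi(\xi))(4^{-j}+|\xi|^2)^{-\alpha/2}.
\end{align*}
The symbols $a_j$ satisfy $|D^\beta a_j(\xi)|\le C_\beta(1+|\xi|)^{-\alpha-|\beta|}$ uniformly in $j$. By Mikhlin's theorem the operators $a_j(D):L^p\to H^\alpha_p$ are uniformly bounded. On $\{|y|\ge1\}$ their kernels are smooth and rapidly decreasing with all derivatives, uniformly in $j$. Treating the parts of $f_j$ inside and outside $B(0,3)$ separately, we obtain
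\begin{equation}\label{E:high}
\|\eta\,T_j(u-S_ju)\|_{H^\alpha_p}\lesssim e_j .
\end{equation}
The symbols $a_j'$ form a bounded subset of the Schwartz space. By H\"older's inequality, for every $\beta$,
\begin{equation}\label{E:block}
|D^\beta\Delta_ju|\le C_\beta2^{j(|\beta|-k)}e_j\qquad\text{on }B(x,2^{1-j}).
\end{equation}

Let $h_j=T_jS_ju$. For $|\beta|>k$ we use $S_j=S_0+\sum_{i<j}\Delta_i$ and \eqref{E:block} to get
\[\sup_{B(0,2)}|D^\beta h_j|\lesssim2^{-j}\|f\|_p+\sum_{i<j}2^{i-j}e_i .\]
For $|\beta|<k$ the hypothesis gives $D^\beta S_ju(x)=-\sum_{i\ge j}D^\beta\Delta_iu(x)$, so that
\[|D^\beta h_j(0)|\lesssim\sum_{i\ge j}2^{j-i}e_i .\]
Let $P_j(y)=\sum_{|\beta|=k}D^\beta S_ju(x)\,y^\beta/\beta!$, the term of degree $k$ in the Taylor expansion of $h_j$ at $0$. By Taylor's formula, all derivatives of $h_j-P_j$ of order at most $\lceil\alpha\rceil$ are bounded on $B(0,2)$ by a constant times $2^{-j}\|f\|_p+\sum_i2^{-|i-j|}e_i$. This sequence lies in $\ell^{p'}$, and hence so does $\|\eta(h_j-P_j)\|_{H^\alpha_p}$. Together with \eqref{E:high} this proves the lemma.
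\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}]
Suppose that \eqref{E:polyWiener} holds for all $k$. The inclusion ``$\supset$'' in \eqref{E:ker} follows from \eqref{E:Netrusov}, because $\mu$ is $(\alpha-m,p)$-diffuse. Let $u\in\ker[\Tr_{\Gamma,m}]_\mu$. We show by induction on $k<\alpha$ that $(D^\beta u)^\sim=0$ $(\alpha-k,p)$-q.e.\ on $\Gamma$ for $|\beta|=k$. By \eqref{E:Netrusov} this will prove \eqref{E:ker}.

By the induction hypothesis, which is void for $k=0$, Lemma \ref{L:Taylor} applies at $(\alpha-k,p)$-q.e.\ $x\in\Gamma$. The functions $v_j=\eta\,(P_j-2^{jk}u(x+2^{-j}\,\cdot))$ satisfy $(D^\beta v_j)^\sim=D^\beta P_j$ $\mu_{x,2^{-j}}$-a.e.\ on $B(0,1)$ for $|\beta|\le m$. Suppose that $(D^\beta u)^\sim(x)\ne0$ for some $|\beta|=k$. Then $|P_j|$ has a positive limit, and
\[\gamma_{k,m}(x,2^{-j})^{p'-1}\le|P_j|^{-p'}\|v_j\|_{H^\alpha_p}^{p'}\]
for large $j$. So the series in \eqref{E:polyWiener} converges at $x$. Such points of $\Gamma$ form an $(\alpha-k,p)$-polar set, which completes the induction.

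Conversely, suppose that \eqref{E:ker} holds. Let $x\in\Gamma$ and $0<r\le1$, and let $P\in\mathcal P_k$ and $v$ be admissible in the definition of $\gamma_{k,m}(x,r)$. The function
\[z\mapsto\eta\Big(\frac{2(z-x)}r\Big)\,(v-P)\Big(\frac{z-x}r\Big)\]
lies in $\ker[\Tr_{\Gamma,m}]_\mu$, hence in $\widetilde H^\alpha_p(\R^n\setminus\Gamma)$. Choose $|\beta|=k$ with $|D^\beta P|=1$. By \eqref{E:Netrusov},
\begin{equation}\label{E:one}
\Big|(D^\beta v)^\sim\Big(\frac{z-x}r\Big)\Big|=1\qquad\text{for $(\alpha-k,p)$-q.e.\ }z\in\Gamma\cap B(x,r/2).
\end{equation}
If $(\alpha-k)p>n$, then \eqref{E:one} holds at $z=x$, and the Sobolev embedding gives $\|v\|_{H^\alpha_p}\gtrsim1$. Thus $\gamma_{k,m}(x,r)\gtrsim1$, and the series diverges at every $x\in\Gamma$.

Let $(\alpha-k)p\le n$. For $\sigma>0$ and $r\le1$ we have $\|\varphi(\cdot/r)\|^p_{H^\sigma_p}\lesssim r^{n-\sigma p}\|\varphi\|^p_{H^\sigma_p}$, because $\|\varphi\|_{H^\sigma_p}\approx\|\varphi\|_p+\|(-\Delta)^{\sigma/2}\varphi\|_p$. Apply this to $\varphi=D^\beta v$ and $\sigma=\alpha-k$. By \eqref{E:one} and (P1), after taking the infimum over $v$ and $P$,
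\[\frac{\cpct_{\alpha-k,p}(\Gamma\cap B(x,r/2))}{r^{n-(\alpha-k)p}}\lesssim\gamma_{k,m}(x,r).\]
So the series in \eqref{E:polyWiener} diverges wherever $\Gamma$ is not $(\alpha-k,p)$-thin. By the Kellogg property this is the case at $(\alpha-k,p)$-q.e.\ $x\in\Gamma$.
\end{proof}

\end{document}
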